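\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[body={15.5cm,20.3cm}]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{rems*}{Remarks}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sites}{\mathcal{I}}
\newcommand{\full}{\mathrm{F}}
\newcommand{\weg}{\mathrm{W}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scal}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essup}{ess\,sup}
\DeclareMathOperator{\expect}{\mathbb{E}}
\DeclareMathOperator{\prob}{\mathbb{P}}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\tr}{tr}

\begin{document}

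\title[Wegner estimates near fluctuation boundaries]{Two classical
inequalities and Wegner estimates near fluctuation boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive the optimal Wegner estimate of Boutet de Monvel, Lenz, and
Stollmann from the inequalities of Hilbert and Poincar\'e. The proof
is short and self-contained, and it yields an explicit constant.
\end{abstract}
\maketitle

\section*{Introduction}

A random potential may vanish on most of space and still move the low
lying eigenvalues of a Schr\"odinger operator. Boutet de Monvel, Lenz,
and Stollmann \cite[Theorem 2.1]{BLS-11} showed that an optimal Wegner
estimate holds at low energies as soon as the potential at full
coupling lifts the bottom of the spectrum. Optimal means that the
bound is linear both in the volume and in the modulus of continuity of
the random variables. Their argument consists of a very short proof of
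an uncertainty principle, followed by an appeal to the analysis of
Combes, Hislop, and Klopp \cite{CHK-07}.

Nearly all the work lies in that second step. It uses exponential
decay of localized resolvents in trace norm, an iterated
Cauchy--Schwarz inequality that produces trace class operators after a
dimension dependent number of rounds, and a spectral averaging theorem
based on maximally dissipative operators. Stollmann \cite{Sto-10}
noticed that it pays to use the uncertainty principle for the random
operator itself, and Klein \cite[Section 3]{Kle-13} gave a streamlined
proof on this basis. The trace estimates and the spectral averaging of
\cite{CHK-07} are still needed there; see also the erratum to
\cite{Sto-10}. The elementary proofs known to us give less. Those of
Combes and Hislop \cite{CH-94,CH-20} require a bounded density and
single site potentials that cover space, and the continuum estimate of
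Sabri \cite{Sab-14} carries an extra volume factor.

Here we prove the full theorem by elementary means. The point is that
the spectral projection $P$ of the local Hamiltonian satisfies
\begin{equation}\label{eq:intro}
\tr P\leq\frac{2}{\kappa}\sum_{\alpha}\sum_{j}
\norm{PU_\alpha\varphi_{\alpha,j}}^2,
\end{equation}
where the $U_\alpha$ are the single site potentials, $\kappa$ is the
constant in the uncertainty principle, and the $\varphi_{\alpha,j}$
are nonrandom functions, a fixed finite number for each site. There
are no terms that couple different sites, so no decay estimates are
called for.

The average of a single term in \eqref{eq:intro} is controlled by
Hilbert's inequality, as we show in Section \ref{sec:averaging}. In
Section \ref{sec:wegner} we obtain \eqref{eq:intro} from Poincar\'e's
inequality on small cubes, which completes the proof of the Wegner
estimate. Section \ref{sec:higher} is a supplement on other energies.
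In \cite{BLS-11} the Wegner estimate is then fed into a standard
multiscale analysis to obtain localization; we do not revisit that
application.

\section{Spectral averaging and Hilbert's inequality}
\label{sec:averaging}

Throughout this section $A$ is a selfadjoint operator in a Hilbert
space $\mathcal{H}$ and $U\geq0$ is a bounded operator. Scalar
products are linear in the first entry, and $P_I(A):=\chi_I(A)$.

Hilbert's inequality \cite{HLP-52} says that finitely supported
sequences $(x_n)_{n\in\ZZ}$, $(y_n)_{n\in\ZZ}$ in $\mathcal{H}$ satisfy
\begin{equation}\label{eq:hilbert}
\Bigl\lvert\sum_{n\neq m}\frac{\scal{x_n,y_m}}{n-m}\Bigr\rvert
\leq\pi\Bigl(\sum_n\norm{x_n}^2\Bigr)^{1/2}
\Bigl(\sum_n\norm{y_n}^2\Bigr)^{1/2}.
\end{equation}
Toeplitz's proof for scalars works for vectors as well: the double sum
equals
\[
\frac{1}{2\pi i}\int_0^{2\pi}(\pi-\theta)
\Bigl\langle\sum_ne^{in\theta}x_n,\sum_me^{im\theta}y_m\Bigr\rangle
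\,d\theta,
\]
and one uses $\abs{\pi-\theta}\leq\pi$, Cauchy--Schwarz and Parseval.

\begin{thm}\label{thm:averaging}
Let $\varepsilon>0$, $a\in\RR$ and
$J_n:=[a+n\varepsilon,a+(n+1)\varepsilon]$. If $I$ is a compact
interval of length at most $\varepsilon$ and
$\scal{U\varphi,\varphi}\leq1$, then
\begin{equation}\label{eq:sum}
\sum_{n\in\ZZ}\,\sup_{t\in J_n}\norm{P_I(A+tU)U\varphi}^2
\leq5(1+\norm{U}).
\end{equation}
Consequently, for every Borel probability measure $\mu$ on $\RR$,
\begin{equation}\label{eq:averaging}
\int\norm{P_I(A+tU)U\varphi}^2\,d\mu(t)
\leq5(1+\norm{U})\sup_{n}\mu(J_n).
\end{equation}
\end{thm}

Eigenvectors of $A+tU$ and $A+t'U$ with the same eigenvalue are
orthogonal with respect to $\scal{U\,\cdot\,,\cdot\,}$ if $t\neq t'$.
For an interval of energies this remains approximately true, and
\eqref{eq:hilbert} sums the errors.

\begin{proof}
Pick $t_n\in J_n$ for finitely many $n$ and put
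\[
f_n:=P_I(A+t_nU)U\varphi\in D(A),\qquad f:=\sum_nf_n,\qquad
S:=\sum_n\norm{f_n}^2=\scal{U\varphi,f}.
\]
By Cauchy--Schwarz, $S^2\leq\scal{Uf,f}$. Let $E$ and $c_n$ be the
midpoints of $I$ and $J_n$, and let
$g_n:=\varepsilon^{-1}(A+c_nU-E)f_n$. Since
$\norm{(A+t_nU-E)f_n}\leq\frac{\varepsilon}{2}\norm{f_n}$ and
$\abs{c_n-t_n}\leq\frac{\varepsilon}{2}$,
\[
\norm{g_n}\leq\tfrac12(1+\norm{U})\norm{f_n}.
\]
Since $A$ is symmetric and $c_n-c_m=(n-m)\varepsilon$,
\[
\scal{g_n,f_m}-\scal{f_n,g_m}=(n-m)\scal{Uf_n,f_m}.
\]
Two applications of \eqref{eq:hilbert} now give
\begin{align*}
S^2\leq\scal{Uf,f}
&=\sum_n\scal{Uf_n,f_n}
+\sum_{n\neq m}\frac{\scal{g_n,f_m}-\scal{f_n,g_m}}{n-m}\\
&\leq\norm{U}\,S+\pi(1+\norm{U})\,S.
\end{align*}
Thus $S\leq5(1+\norm{U})$ for every choice of the $t_n$, which is
\eqref{eq:sum}. For \eqref{eq:averaging}, bound the integrand on each
$J_n$ by its supremum.
\end{proof}

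\begin{rems*}
\begin{enumerate}[(1)]
\item
Spectral averaging for arbitrary measures, and the idea of reducing it
to a sum of suprema, are due to \cite[Section 3]{CHK-07}; see also
\cite{Sto-10}. Our contribution is the proof.
\item
The exact orthogonality mentioned above is used in \cite{CH-20},
together with analytic perturbation theory, to treat Lebesgue measure.
Our argument can also be read as a discrete relative of the positive
commutator proofs in \cite{CHM-96,KS-13}. The combination of duality
and Hilbert's inequality is familiar from the large sieve
\cite{Mon-78}.
\end{enumerate}
\end{rems*}

\section{The Wegner estimate near weak fluctuation boundaries}
\label{sec:wegner}

We now turn to the model of \cite{BLS-11}, the operator
\[
H(\omega)=H_0+V_\omega,\qquad H_0=-\Delta+V_0,\qquad
V_\omega=\sum_{\alpha\in\sites}\omega_\alpha U_\alpha
\]
in $L^2(\RR^d)$. Neither periodicity nor independence is assumed.
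\begin{enumerate}[{(A}1)]
\item
$V_0$ is real and uniformly locally in $L^p$, where $p=2$ for
$d\leq3$ and $p>d/2$ for $d\geq4$.
\item
Distinct points of $\sites\subset\RR^d$ are at least a fixed distance
$r_{\sites}>0$ apart.
\item
$\prob$ is any probability measure on $[0,\eta_{\max}]^{\sites}$. Its
modulus of continuity is
\[
s(\varepsilon):=\sup_\alpha\,\essup_{E\in\RR}\,
\essup_{(\omega_\beta)_{\beta\neq\alpha}}
\prob\bigl\{\omega_\alpha\in[E,E+\varepsilon]\bigm|
(\omega_\beta)_{\beta\neq\alpha}\bigr\}.
\]
\item
The $U_\alpha$ are measurable and
$0\leq U_\alpha\leq C_U\chi_{B_\alpha}$, where $B_\alpha$ is the open
cube of side $2R_U$ centered at $\alpha$, and $C_U,R_U>0$ are fixed.
We write $W:=\sum_\alpha U_\alpha$.
\item
$E_0:=\inf\sigma(H_0)$ is a \emph{weak fluctuation boundary}, that is,
\[
E_\full:=\inf\sigma(H_0+\eta_{\max}W)>E_0.
\]
\end{enumerate}

The first two assumptions enter only through two constants. By (A2)
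there is an $M\geq1$ such that no point lies in more than $M$ of the
cubes $B_\alpha$. By (A1), $V_0$ is form bounded with respect to
$-\Delta$ with relative bound zero
\cite[Theorems XIII.96 and X.18]{RS}. So the form $\mathfrak{h}_0$ of
$H_0$ has domain $H^1(\RR^d)$ and, for some $b\geq0$,
\begin{equation}\label{eq:form}
\norm{\nabla f}^2\leq2\bigl(\mathfrak{h}_0[f]+b\norm{f}^2\bigr).
\end{equation}

For an open box $\Lambda$ let $H_\Lambda(\omega)$ and $H_0^\Lambda$ be
the Dirichlet restrictions of $H(\omega)$ and $H_0$. We regard their
form domain $H^1_0(\Lambda)$ as a subspace of $H^1(\RR^d)$, extending
functions by zero. Only the finitely many sites in
$\sites_\Lambda:=\{\alpha\in\sites:
B_\alpha\cap\Lambda\neq\varnothing\}$ affect $H_\Lambda(\omega)$. The
potential depends on their coupling constants continuously in norm, so
the spectral projections are measurable in $\omega$. The following is
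\cite[Theorem 2.1]{BLS-11}.

\begin{thm}\label{thm:wegner}
Assume \emph{(A1)--(A5)} and let $\delta>0$. There is a constant
$C_\weg(\delta)$ such that, for all boxes $\Lambda$, all
$\varepsilon>0$ and all compact intervals
$I\subset(-\infty,E_\full-\delta]$ of length at most $\varepsilon$,
\[
\prob\bigl\{\sigma(H_\Lambda(\omega))\cap I\neq\varnothing\bigr\}
\leq\expect\bigl\{\tr P_I(H_\Lambda(\omega))\bigr\}
\leq C_\weg(\delta)\cdot\abs{\Lambda}\cdot s(\varepsilon).
\]
\end{thm}

\begin{rems*}
\begin{enumerate}[(1)]
\item
In the arXiv version of \cite{BLS-11} the interval is printed as
$I=[E_0,E_\full-\delta]$ and $\varepsilon$ is left unspecified. The
proof and the applications there show that subintervals of length
$\varepsilon$ are meant.
\item
It is also assumed in \cite{BLS-11} that $U_\alpha$ is uniformly
positive near $\alpha$. We do not need this.
\end{enumerate}
\end{rems*}

We prepare the proof by observing that on a small cube a potential
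differs from an operator of rank one by a small multiple of the
kinetic energy.

\begin{lem}\label{lem:poincare}
Let $Q$ be an open cube of side $h$ and let $0\leq u\leq C_U$ be
measurable. There is a multiple $\varphi$ of $\chi_Q$ such that
$\scal{u\varphi,\varphi}\leq1$ and, for all $f\in H^1(\RR^d)$,
\[
\int_Qu\abs{f}^2\leq\abs{\scal{f,u\varphi}}^2
+C_U\frac{h^2}{\pi^2}\int_Q\abs{\nabla f}^2.
\]
\end{lem}

\begin{proof}
If $\int_Qu=0$, take $\varphi=0$. Otherwise
$\varphi:=(\int_Qu)^{-1/2}\chi_Q$ is a unit vector spanning the
constants in $L^2(Q,u\,dx)$. Pythagoras' theorem in that space gives
\[
\int_Qu\abs{f}^2-\abs{\scal{f,u\varphi}}^2
=\min_{c\in\mathbb{C}}\int_Qu\abs{f-c}^2
\leq C_U\min_{c\in\mathbb{C}}\int_Q\abs{f-c}^2.
\]
By Poincar\'e's inequality the last minimum is at most
$\frac{h^2}{\pi^2}\int_Q\abs{\nabla f}^2$, the first positive Neumann
eigenvalue of $Q$ being $\pi^2/h^2$.
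\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wegner}]
The first inequality is Markov's. For the second, put
\[
P:=P_I(H_\Lambda(\omega)),\qquad\kappa:=\delta/\eta_{\max},\qquad
K:=\sqrt{2(E_\full+b)}.
\]

\emph{Step 1: The uncertainty principle.}
Let $f\in\ran P$. As $V_\omega\geq0$, we have
$\mathfrak{h}_0[f]\leq(E_\full-\delta)\norm{f}^2$. On the other hand,
$\mathfrak{h}_0[f]+\eta_{\max}\scal{Wf,f}\geq E_\full\norm{f}^2$ by
the definition of $E_\full$. Together with \eqref{eq:form} this shows
\begin{equation}\label{eq:star}
\scal{Wf,f}\geq\kappa\norm{f}^2\quad\text{and}\quad
\norm{\nabla f}\leq K\norm{f}\qquad(f\in\ran P).\tag{$\star$}
\end{equation}

\emph{Step 2: The trace.}
Let $k$ be the least positive integer for which $h:=2R_U/k$ satisfies
\begin{equation}\label{eq:k}
MC_U\frac{h^2}{\pi^2}K^2\leq\frac{\kappa}{2}.
\end{equation}
Cut each $B_\alpha$, $\alpha\in\sites_\Lambda$, into $k^d$ cubes of
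side $h$, and apply Lemma \ref{lem:poincare} with $u=U_\alpha$ to each
of them. Call the resulting functions, restricted to $\Lambda$,
$\varphi_{\alpha,j}$. They do not depend on $\omega$, and
$\scal{U_\alpha\varphi_{\alpha,j},\varphi_{\alpha,j}}\leq1$. Adding
the inequalities we get, for $f\in\ran P$,
\[
\kappa\norm{f}^2\leq\scal{Wf,f}
\leq\sum_{\alpha\in\sites_\Lambda}\sum_{j=1}^{k^d}
\abs{\scal{f,U_\alpha\varphi_{\alpha,j}}}^2
+MC_U\frac{h^2}{\pi^2}\norm{\nabla f}^2.
\]
By \eqref{eq:star} and \eqref{eq:k} the last term is at most
$\frac{\kappa}{2}\norm{f}^2$. Move it to the left and sum over an
orthonormal basis of $\ran P$ to obtain
\begin{equation}\label{eq:trace}
\tr P\leq\frac{2}{\kappa}\sum_{\alpha\in\sites_\Lambda}
\sum_{j=1}^{k^d}\norm{PU_\alpha\varphi_{\alpha,j}}^2.
\end{equation}

\emph{Step 3: The average.}
Fix $\alpha$ and write $H_\Lambda(\omega)=A+\omega_\alpha U_\alpha$,
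where $A$ depends only on $(\omega_\beta)_{\beta\neq\alpha}$. Let
$\mu$ be the conditional distribution of $\omega_\alpha$ given these
variables. Choose $a$ so that the countable set $a+\varepsilon\ZZ$
misses the null set of exceptional $E$ in (A3). Then
$\sup_n\mu(J_n)\leq s(\varepsilon)$ almost surely, and
\eqref{eq:averaging} gives
$\expect\{\norm{PU_\alpha\varphi_{\alpha,j}}^2\}
\leq5(1+C_U)s(\varepsilon)$. Hence
\begin{equation}\label{eq:explicit}
\expect\{\tr P\}\leq\frac{10(1+C_U)\,k^d}{\kappa}\cdot
\#\sites_\Lambda\cdot s(\varepsilon).
\end{equation}

It remains to count sites. Let $\ell_1,\dots,\ell_d$ be the sides of
$\Lambda$. Since $\norm{\nabla f}\geq(\pi/\ell_i)\norm{f}$ on
$H^1_0(\Lambda)$, \eqref{eq:star} forces $P=0$ unless
$\ell_i\geq\pi/K$ for all $i$, which we may therefore assume. The
cubes $B_\alpha$, $\alpha\in\sites_\Lambda$, lie in a box with sides
$\ell_i+4R_U$ and overlap at most $M$ times, so
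\[
\#\sites_\Lambda\leq M\prod_{i=1}^d\frac{\ell_i+4R_U}{2R_U}
\leq M\Bigl(\frac{1}{2R_U}+\frac{2K}{\pi}\Bigr)^d\abs{\Lambda}.\qedhere
\]
\end{proof}

\begin{rems*}
\begin{enumerate}[(1)]
\item
Step 1 is the computation behind \cite[Theorem 1.1]{BLS-11}, applied
to the random operator as in \cite{Sto-10,Kle-13,Sab-14}.
\item
The closest precedent for Step 2 is \cite[Section 2]{CH-20}, where
Poincar\'e's inequality bounds $\tr P$ by matrix elements in Neumann
eigenfunctions; see also \cite{CH-94}. To average those matrix
elements one needs the covering condition. Projecting in
$L^2(Q,U_\alpha\,dx)$ instead produces vectors of the form
$U_\alpha\varphi$, which can always be averaged. For finite
dimensional Hilbert spaces an inequality like \eqref{eq:trace} is
given in \cite[Section 2.1]{Sab-14}.
\item
As $\kappa\to0$, the constant in \eqref{eq:explicit} is
$O(\kappa^{-1-d/2})$; the one in \cite[Theorem 1.7]{Kle-13} is of
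order $\kappa^{-4d}$. Moreover, \eqref{eq:explicit} involves only the
number of impurities, which for surface models is of lower order than
$\abs{\Lambda}$.
\item
If $s(\varepsilon)\leq(-\ln\varepsilon)^{-\nu}$ for small
$\varepsilon$, the theorem supplies the following input for multiscale
analysis: for $\theta>0$, $E<E_\full$ and cubes $\Lambda$ of large
side $L$,
\[
\prob\bigl\{\dist(\sigma(H_\Lambda(\omega)),E)\leq e^{-L^\theta}\bigr\}
\leq CL^{d-\theta\nu}.
\]
The factor $L^d$ is missing from the corresponding display in Section
3 of the arXiv version of \cite{BLS-11}. It has to be taken into
account when choosing $\nu$.
\end{enumerate}
\end{rems*}

As in \cite{BLS-11}, the integrated density of states inherits the
modulus of continuity, if it exists. By existence we mean that along
some sequence of boxes
$\abs{\Lambda}^{-1}\tr P_{(-\infty,E]}(H_\Lambda(\omega))$ converges,
almost surely or in expectation, to a nonrandom nondecreasing function
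$N(E)$ at each of its points of continuity.

\begin{cor}
Assume \emph{(A1)--(A5)} and suppose that $N$ exists. If
$\varepsilon,\delta>0$ and $E+\varepsilon<E_\full-\delta$, then
\[
N(E+\varepsilon)-N(E)\leq2C_\weg(\delta)\,s(\varepsilon).
\]
\end{cor}

\begin{proof}
Take points of continuity $E'<E$ and
$E''\in(E+\varepsilon,E_\full-\delta)$ with $E''-E'\leq2\varepsilon$.
Apply Theorem \ref{thm:wegner} to both halves of $[E',E'']$, divide by
$\abs{\Lambda}$ and pass to the limit, using Fatou's lemma in the case
of almost sure convergence.
\end{proof}

\section{Wegner estimates away from fluctuation boundaries}
\label{sec:higher}

Assumption (A5) served only to establish \eqref{eq:star}. At higher
energies uncertainty principles come from unique continuation, either
for the random operator \cite{Kle-13} or for the background
\cite{CHK-07}. Both kinds can be used in the preceding proof.

\begin{thm}\label{thm:higher}
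Assume \emph{(A1)--(A4)}. Let $\Lambda$ be a box, $E_1>E_0$,
$\varepsilon>0$, and let $I\subset(-\infty,E_1]$ be a compact interval
of length at most $\varepsilon$. Write $P=P_I(H_\Lambda(\omega))$.
\begin{enumerate}[\rm(a)]
\item
If $PWP\geq\kappa P$ almost surely for some $\kappa>0$, then
\eqref{eq:explicit} holds, where $k$ is determined by \eqref{eq:k}
with $K=\sqrt{2(E_1+b)}$.
\item
Suppose that $\Pi:=P_{[E-\gamma,E+\gamma]}(H_0^\Lambda)$ satisfies
$\Pi W\Pi\geq\kappa_0\Pi$ for some $E\in\RR$ and $\gamma,\kappa_0>0$.
Put $w:=MC_U$ and $c:=(1+w/\kappa_0)/\gamma$. If
$I\subset[E-\frac{1}{2c},E+\frac{1}{2c}]$, then the hypothesis of
\emph{(a)} holds with
$\kappa^{-1}=4w(\kappa_0^{-1}+c\,\eta_{\max})^2$.
\end{enumerate}
\end{thm}

\begin{proof}
In (a), the hypothesis and \eqref{eq:form} give \eqref{eq:star}, and
Steps 2 and 3 apply unchanged.

For (b) let $f\in\ran P$. Since $0\leq V_\omega\leq\eta_{\max}W$ and
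$W\leq w$ pointwise,
\begin{align*}
\gamma\norm{f-\Pi f}&\leq\norm{(H_0^\Lambda-E)f}
\leq\tfrac{1}{2c}\norm{f}+\eta_{\max}\norm{Wf},\\
\kappa_0\norm{\Pi f}&\leq\norm{W\Pi f}\leq\norm{Wf}+w\norm{f-\Pi f}.
\end{align*}
Therefore
\[
\norm{f}\leq\kappa_0^{-1}\norm{Wf}+c\gamma\norm{f-\Pi f}
\leq\tfrac12\norm{f}+(\kappa_0^{-1}+c\,\eta_{\max})\norm{Wf},
\]
and the claim follows from $\norm{Wf}^2\leq w\scal{Wf,f}$.
\end{proof}

\begin{rem*}
The implication in (a) is stated in the erratum to \cite{Sto-10},
where the proof is referred to \cite{CHK-07} and the explicit constant
of the original paper is withdrawn. Formula \eqref{eq:explicit}
provides an explicit constant for the present model.
\end{rem*}

\end{document}
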